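\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}

\begin{document}

\title[]{Null geodesics of Schwarzschild AdS with smeared matter: the global shape of the bending angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of images formed by a compact object is governed by the maxima and minima of its bending angle. For regular black holes and their horizonless counterparts, these are usually read from numerical plots. We determine them analytically for the Schwarzschild anti-de Sitter metric with Gaussian matter, for every mass, width and AdS radius. The same proof covers every decreasing density with suitable decay for which $\ln(-d\rho/dr)$ is strictly concave in $\ln r$, including the Bardeen, Hayward, Dymnikova and Einasto profiles, in all dimensions $d\geq4$. An exact identity shows that any stationary point of the bending angle is a nondegenerate maximum. Below a critical mass $M_c$ there is therefore exactly one rainbow. At and above $M_c$ there is none, and each deflection is attained by exactly one ray outside the photon sphere and one ray that enters it. We deduce the exact number of rays between two points at infinity, their order of arrival, and a $(M_c-M)^{-1/4}$ law for the rainbow angle. An example shows that the theorem fails if the concavity condition is dropped.
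\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts that a black hole hides a singularity, and it is commonly expected that new physics at short distances removes it. A simple model of this idea is inspired by noncommutative geometry. The point mass is replaced by a Gaussian of finite width, and the Einstein equations then have a regular solution \cite{NSS}, also with a negative cosmological constant \cite{NT}. Other densities lead to the metrics of Bardeen, Dymnikova, Hayward, and Fan and Wang \cite{Bardeen,Dym,Hayward,FW}; a recent survey is \cite{WB}. Each family contains black holes, horizonless objects with light rings, and objects without light rings.

Null geodesics of the Gaussian AdS metric were studied by Mohammadi et al \cite{source}. For selected parameter values, they described the orbits from plots of the effective potential and evaluated a bending angle numerically. Lensing by the asymptotically flat Gaussian metric had been considered in \cite{Ding,Batic}. Much is also known about related metrics. Light rings of regular horizonless objects generically come in pairs \cite{CBH}. The bending angle has been expanded just inside a photon sphere \cite{Shaikh} and near a degenerate one \cite{CK,Tsukamoto,IST}. Numerical work finds additional inner images, and a maximum of the deflection when there is no photon sphere \cite{SS,DT,Angelov}.

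Expansions and plots do not show that no further maxima, and hence no further images, exist. Tsupko, Aratore and Perlick \cite{TAP} point out that even outside a photon sphere the monotonicity of the deflection has to be checked metric by metric. Rays that cross the core are harder to control, because the attraction first grows and then fades along their path. We are not aware of an earlier theorem that fixes the shape of the bending angle for these rays.

The goal of this work is to prove such a theorem. For a class of densities that contains all the models named above, we show that \emph{every stationary point of the exact bending angle is a nondegenerate maximum}. This determines the increase and decrease of the bending angle at all impact parameters and all masses. There are two reasons to want it. It turns the counting of images into an exact statement. In AdS, it also fixes the form of the curve on which light rays return to the boundary, where boundary correlators are expected to be singular \cite{HLR,CHK}.

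Mathematically, the bending angle is the time map of a nonlinear oscillator. Counting the critical points of a time map through its second derivative is a classical method \cite{SW,KLO}, and we take our starting formula from it. The standard sign argument of \cite{KLO} uses a nonlinearity with one inflection point, whereas ours has at least two. The new step is the identity \eqref{key}, which replaces that assumption by logarithmic concavity. The link between logarithmic concavity and unimodality is familiar for linear convolutions \cite{Ibragimov}, but the present problem is nonlinear.

Section 2 introduces the spacetimes and section 3 the orbit equation. The force and the circular orbits are treated in section 4, and the possible light paths in section 5. Section 6 contains the main theorem and its consequences, and section 7 concludes.

\section{The spacetime}

With $G_N=c=1$, the metric is
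\begin{equation}\label{metric}
\begin{aligned}
ds^2&=-g\,dt^2+g^{-1}dr^2+r^2d\Omega^2,\\
g(r)&=1+\frac{r^2}{b^2}-\frac{2m(r)}{r},\qquad m(r)=4\pi\int_0^r x^2\rho(x)\,dx .
\end{aligned}
\end{equation}
Here $b$ is the AdS radius, and $b=\infty$ is allowed. The total mass is $M=m(\infty)$. When $M$ is varied, the shape $\rho/M$ is held fixed. The Gaussian model is
\begin{equation}\label{gauss}
\rho=\frac{M}{(4\pi\alpha)^{3/2}}\,e^{-r^2/4\alpha},\qquad
m=\frac{2M}{\sqrt\pi}\,\gamma\Big(\frac32,\frac{r^2}{4\alpha}\Big),
\end{equation}
where $\gamma$ is the lower incomplete gamma function.

Subscripts $r$ and $u$ will denote derivatives. We call a density \emph{admissible} if it is positive, bounded, of finite mass and $C^2$ for $r>0$, with $\rho_r<0$ and $r^5\rho_{rr}\to0$ at infinity, and if
\begin{equation}\label{adm}
\ln(-\rho_r)\ \text{ is a strictly concave function of }\ \ln r .
\end{equation}
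Two families of examples are
\begin{equation}
\rho\propto e^{-(r/\ell)^n},\qquad\qquad \rho\propto\big[1+(r/\ell)^n\big]^{-\sigma},
\end{equation}
with $n>0$ and $n\sigma>3$. If $z=\ln(r/\ell)$, then up to constants $\ln(-\rho_r)$ equals
\[
(n-1)z-e^{nz}\qquad\text{and}\qquad (n-1)z-(\sigma+1)\ln(1+e^{nz}),
\]
respectively. Both are strictly concave. The first family is the Einasto family, with the Gaussian at $n=2$ and the Dymnikova model at $n=3$. The second contains the Bardeen metric, $(n,\sigma)=(2,5/2)$, the Hayward metric, $(3,2)$, and the Fan--Wang metrics with a de Sitter core, $\sigma=1+3/n$. From now on $\rho$ is admissible.

\section{Null geodesics}

We place the orbit in the equatorial plane. The conserved quantities are $E_n=g\dot t$ and $L=r^2\dot\phi$, and the null condition reads
\begin{equation}\label{radial}
\dot r^2+V_{eff}=E_n^2,\qquad V_{eff}=L^2\frac{g}{r^2}.
\end{equation}
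A radial ray has $\dot r=\pm E_n$ and needs no further discussion. For $L\neq0$ we put $u=1/r$ and $D=|L/E_n|$, and write a prime for $d/d\phi$. Then
\begin{equation}\label{orbit}
u'^2=E-U(u),\qquad U=u^2-2mu^3,\qquad E=\frac1{D^2}-\frac1{b^2}.
\end{equation}
The corresponding second-order equation is
\begin{equation}\label{binet}
u''+h(u)=0,\qquad h=\frac12U_u=u\,(1-q),\qquad q=\frac{3m-rm_r}{r}.
\end{equation}
As is well known \cite{Islam}, the cosmological constant drops out of \eqref{binet}. The equation is regular at the horizons, so it also describes rays in the extended spacetime.

\section{Angular momentum for null geodesics}

\subsection{Classical force}

The effective force is
\begin{equation}
F=-\frac12\frac{dV_{eff}}{dr}=\frac{L^2}{r^3}\,(1-q).
\end{equation}
Thus $q$ is the ratio of the gravitational attraction to the centrifugal term. We regard it as a function of $u$ and introduce its logarithmic slope
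\begin{equation}
p=\frac{d\ln q}{d\ln u}.
\end{equation}
The main theorem rests on three properties:
\begin{itemize}
\item[(Q1)] $q>0$, and $q\to0$ as $u\to0$ and as $u\to\infty$;
\item[(Q2)] $p$ is $C^1$, bounded above and strictly decreasing;
\item[(Q3)] $h$ is $C^2$ on $[0,\infty)$.
\end{itemize}
To verify them, write $q=k/r$. An integration by parts gives
\begin{equation}\label{k}
k=3m-rm_r=-4\pi\int_0^r x^3\rho_r(x)\,dx .
\end{equation}
Hence $k$ is positive and increasing. It is bounded by $3M$ and is $O(r^3)$ at the centre, which proves (Q1). Next, $p=1-rk_r/k<1$, and
\begin{equation}
\frac{k}{rk_r}=\int_0^1 x^3\,\frac{\rho_r(xr)}{\rho_r(r)}\,dx .
\end{equation}
By \eqref{adm}, the integrand increases strictly with $r$ for each $0<x<1$. So $p$ increases with $r$ and decreases with $u$, which is (Q2). Finally,
\[
(uq)_{uu}=2k-2rk_r+r^2k_{rr}.
\]
The decay assumption gives $\rho_r=o(r^{-4})$, so the last two terms vanish at infinity. The right-hand side therefore has a finite limit as $u\to0$, and (Q3) follows.

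\subsection{Circular orbits}

By (Q1) and (Q2), $q$ has a single maximum, at the zero $u_*=1/r_*$ of $p$. Since $q$ is proportional to $M$, we can define $M_c$ by
\begin{equation}
q(u_*)=M/M_c .
\end{equation}
Neither $r_*$ nor $M_c$ depends on $b$. A circular orbit requires $q=1$. This equation has no root for $M<M_c$ and one double root for $M=M_c$. For $M>M_c$ it has two roots $r_1<r_*<r_2$. With $u_i=1/r_i$, the function $U$ then rises on $(0,u_2)$, falls on $(u_2,u_1)$, and rises to infinity on $(u_1,\infty)$.

The horizons solve $U=-1/b^2$. There are none, one or two according as $M$ is smaller than, equal to or larger than
\begin{equation}
M_h=\min_{r>0}\frac{r\,(1+r^2/b^2)}{2m(r)/M}.
\end{equation}
We have $M_h>M_c$, because $U>0$ whenever $M\le M_c$.

The unstable orbit at $r_2$ exists for all $M>M_c$. The stable orbit at $r_1$ must also satisfy $E_n^2=L^2g(r_1)/r_1^2\geq0$, which holds only for $M\le M_h$. In particular, there is no circular null geodesic between two distinct horizons. The negative levels of $V_{eff}$ discussed in \cite{source} would require $E_n^2<0$.

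For the Gaussian, with $y=r^2/4\alpha$,
\begin{equation}
q=\frac{4M}{\sqrt\pi\,r}\,\gamma\Big(\frac52,y\Big),\qquad
p=1-\frac{2y^{5/2}e^{-y}}{\gamma(5/2,y)} .
\end{equation}
The series for $\gamma$ shows that the zero $y_c$ of $p$ and the critical mass are given by
\begin{equation}\label{yc}
\sum_{j\geq0}\frac{y_c^{\,j}}{(7/2)_j}=5,\qquad M_c=\frac{\sqrt{\pi\alpha}\;e^{y_c}}{4y_c^2},
\end{equation}
where $(a)_j$ is the rising factorial. At $y=2$ the series is below $\sum_j(4/7)^j=7/3$, so $y_c>2$. For orientation, $y_c\approx4.09$ and $M_c\approx1.58\sqrt\alpha$.

\section{Light path}

A nonradial ray that arrives from infinity has $E>0$. For $M<M_c$, the function $U$ increases from $0$ to $\infty$. Every such ray then has one turning point $u_0=1/r_0$, and all values $u_0>0$ occur.

For $M\geq M_c$, let $E_c=U(u_2)>0$, and let $u_F=1/r_F$ be the largest solution of $U=E_c$. At $M=M_c$ we have $u_F=u_1=u_2=u_*$. The noncircular orbits fall into the following types.
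\begin{itemize}
\item \textbf{Outer rays}, $0<E<E_c$. They come from infinity and turn at $u_0\in(0,u_2)$.
\item \textbf{Critical rays}, $E=E_c$. They approach the circular orbit at $r_2$ asymptotically.
\item \textbf{Inner rays}, $E>E_c$. They cross $r_2$ and turn at $u_0\in(u_F,\infty)$. If there are horizons, the turning point lies inside the inner one, and the ray leaves into another asymptotic region.
\item \textbf{Trapped rays}, $U(u_1)<E<E_c$ with $E\geq-1/b^2$. They oscillate in the well around $u_1$.
\end{itemize}
We call a ray \emph{scattered} if it comes from infinity and has a turning point. Every scattered ray satisfies $h(u_0)>0$, and $U(u)<U(u_0)=E$ for $0\le u<u_0$.

\section{Gravitational lensing}

\subsection{Closest approach}

Since $E=U(u_0)$ and $h(u_0)>0$, the impact parameter $D$ is a decreasing function of $u_0$ with nonzero derivative. We may therefore label scattered rays by $u_0$. The bending angle is
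\begin{equation}\label{tau}
\Delta\phi=2\tau-\pi,\qquad \tau(u_0)=\int_0^{u_0}\frac{du}{\sqrt{U(u_0)-U(u)}} .
\end{equation}
The substitution $u=u_0\sin\psi$ gives
\begin{equation}\label{avg}
\tau=\int_0^{\pi/2}\frac{d\psi}{\sqrt{1-\bar q}},\qquad
\bar q=\frac{2}{\cos^2\psi}\int_{\sin\psi}^1x\,q(u_0x)\,dx .
\end{equation}
Here $\bar q$ is a weighted average of $q$, so $\Delta\phi>0$.

As $u_0\to0$, (Q1) gives $\bar q\to0$ uniformly in $\psi$. The same holds as $u_0\to\infty$. Indeed, for $\psi\geq\pi/4$ we have $\bar q\le\sup_{u\geq u_0/\sqrt2}q(u)$, and for $\psi\le\pi/4$ we have $\bar q\le4\int_0^1xq(u_0x)\,dx$. Thus
\begin{equation}\label{lim0}
\Delta\phi\to0\qquad\text{as } u_0\to0\ \text{ or }\ u_0\to\infty .
\end{equation}
This holds for every $b$. The nonzero limit at large $r_0$ reported in \cite{source} was obtained from an integrand that differs from the one implied by \eqref{orbit}.

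For $M\geq M_c$, we have $E_c-U=O\big((u-u_2)^2\big)$ near $u_2$, so $\int_0^{u_2}(E_c-U)^{-1/2}du$ diverges. Fatou's lemma then gives
\begin{equation}\label{liminf}
\Delta\phi\to\infty\qquad\text{as } u_0\uparrow u_2\ \text{ or }\ u_0\downarrow u_F .
\end{equation}

\subsection{Stationary points of the bending angle}

We now prove the following statement.

\medskip\noindent
\textbf{Lemma.} \emph{If $d\tau/du_0=0$ for a scattered ray, then $u_0>u_*$ and $d^2\tau/du_0^2<0$.}
\medskip

\emph{The second derivative.} Let $u(\phi;u_0)$ solve \eqref{binet} with $u=u_0$ and $u'=0$ at $\phi=0$. The incoming half of the ray is $-\tau\le\phi\le0$, with $u(-\tau)=0$ and $u'(-\tau)=\sqrt E$. By (Q3) we may extend $h$ to $u<0$ as a $C^2$ function, and the implicit function theorem shows that $\tau(u_0)$ is $C^2$.

The variations $v=\partial u/\partial u_0$ and $w=\partial^2u/\partial u_0^2$ satisfy
\begin{equation}
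v''+h_uv=0,\qquad w''+h_uw=-h_{uu}v^2,
\end{equation}
with $v(0)=1$ and $v'(0)=w(0)=w'(0)=0$. The Wronskian of $v$ and $u'$ is constant:
\begin{equation}\label{wr}
v'u'+hv=h_0,\qquad h_0=h(u_0)>0 .
\end{equation}
Differentiating $u(-\tau(u_0);u_0)=0$ gives $\sqrt E\,d\tau/du_0=v(-\tau)$. At a stationary point, which we assume from now on, it follows that
\[
v(-\tau)=0,\qquad v'(-\tau)=\frac{h_0}{\sqrt E},\qquad \sqrt E\,\frac{d^2\tau}{du_0^2}=w(-\tau).
\]
Integrating $(w'v-wv')'=-h_{uu}v^3$, we obtain the standard formula
\begin{equation}\label{second}
\frac{d^2\tau}{du_0^2}=-\frac{J}{h_0},\qquad J=\int h_{uu}\,v^3\,d\phi .
\end{equation}
All integrals in this subsection run over $(-\tau,0)$. We have to show that $J>0$.

\emph{Some positive quantities.} Equation \eqref{wr} says that $(v/u')'=h_0/u'^2>0$. Hence $v/u'$ is positive and increasing on $(-\tau,0)$. Define
\begin{equation}
\omega=\frac vu,\qquad A=\frac{u^2v}{u'},\qquad P=uv'-u'v=u^2\omega' .
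\end{equation}
Then $\omega>0$, $A>0$ and $A'>0$. Since $h_u=1-q(1+p)$ and $q'=qp\,u'/u$,
\begin{equation}\label{P}
P'=qp\,uv=q'A .
\end{equation}
The function $P$ vanishes at both ends of the interval, so $p$ must change sign along the ray. This proves $u_0>u_*$. By (Q2),
\begin{equation}\label{beta}
\beta\equiv-p(u_0)>0,\qquad p+\beta>0\quad\text{on }(-\tau,0).
\end{equation}
Moreover, $P$ first increases and then decreases, so $P>0$ in the interior.

Equation \eqref{P} also gives $(qA-P)'=qA'>0$, and $qA-P$ vanishes at $\phi=-\tau$. Therefore
\begin{equation}\label{eta}
\eta\equiv\frac{P}{qA}\qquad\text{satisfies}\qquad 0<\eta<1 .
\end{equation}
We also put
\begin{equation}
B=\omega^2A=\frac{v^3}{u'},\qquad G=P\omega\omega'=\frac{P^2v}{u^3}>0 .
\end{equation}

\emph{Behaviour at the endpoints.} Near $\phi=-\tau$, the functions $\omega$ and $p$ are bounded, $A$ and $B$ are $O(u^3)$, and $P<qA$. Near $\phi=0$, the functions $A$ and $B$ are $O(|\phi|^{-1})$ and their derivatives are $O(\phi^{-2})$. There the differences $h_u-h_u(u_0)$, $q-q_0$ and $p+\beta$ are all $O(\phi^2)$, where $q_0=q(u_0)$. Consequently every integral below converges, and every boundary term vanishes.

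\emph{Integration by parts.} Since $h_{uu}v^3=[h_u-h_u(u_0)]'B$,
\begin{equation}
\begin{aligned}
J&=\int\big[q(1+p)-q_0(1-\beta)\big]B'\,d\phi\\
&=\int q\,(p+\beta)B'\,d\phi+(1-\beta)\int(q-q_0)B'\,d\phi .
\end{aligned}
\end{equation}
By \eqref{P},
\[
\int(q-q_0)B'\,d\phi=-\int q'A\,\omega^2\,d\phi=-\int P'\omega^2\,d\phi=2\int G\,d\phi .
\]
It follows that
\begin{equation}\label{J1}
J=\int q\,(p+\beta)B'\,d\phi+2(1-\beta)\int G\,d\phi .
\end{equation}
The last term is negative when $\beta>1$, so one more identity is needed.

\emph{A total derivative.} Consider $C=P^3/(qu^4)$. It vanishes at $\phi=0$ because $P$ does. It vanishes at $\phi=-\tau$ because $C<q^2A^3/u^4$. Using \eqref{P} and \eqref{eta},
\begin{equation}\label{C}
C'=G\big[3p-(p+4)\eta\big]=G\big[(p+\beta)(3-\eta)-\beta(3-\eta)-4\eta\big].
\end{equation}
We subtract $\int C'\,d\phi=0$ from \eqref{J1}. We also use
\[
qB'=q\omega^2A'+2qA\,\omega\omega'=q\omega^2A'+\frac{2G}{\eta}
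\]
and $2/\eta-3+\eta=(1-\eta)(2-\eta)/\eta$. The result is
\begin{equation}\label{key}
\begin{aligned}
J={}&\int(p+\beta)\left[q\,\omega^2A'+\frac{(1-\eta)(2-\eta)}{\eta}\,G\right]d\phi\\
&+\int\big[2+4\eta+\beta(1-\eta)\big]\,G\,d\phi .
\end{aligned}
\end{equation}
Every term is positive by \eqref{beta} and \eqref{eta}. Hence $J>0$, and the lemma follows from \eqref{second}.

The argument never used $q<1$. It therefore applies also to rays that cross light rings and horizons.

\subsection{Bending angle}

By the lemma, $\Delta\phi$ has no local minimum on any interval of scattered rays. It also has at most one stationary point on such an interval, since two strict maxima would enclose a minimum.

If $M<M_c$, then $\Delta\phi$ is positive on $0<u_0<\infty$ and tends to zero at both ends by \eqref{lim0}. It thus has exactly one stationary point.

If $M\geq M_c$, the outer rays have $u_0<u_2\le u_*$, so none of them is stationary. Suppose that an inner ray were stationary. It would be a strict maximum, and by \eqref{liminf} there would be a minimum between it and $u_F$. This is impossible. The limits \eqref{lim0} and \eqref{liminf} fix the sign of the derivative on each branch, and we arrive at the main result.

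\medskip\noindent
\textbf{Theorem.} \emph{Let the density be admissible, for example the Gaussian \eqref{gauss} with any $\alpha>0$, and let $0<b\le\infty$.}
\begin{itemize}
\item[(i)] \emph{For $M<M_c$, the bending angle has exactly one stationary point $r_0=r_R$. It is a nondegenerate maximum, and $r_R<r_*$. The angle increases strictly from $0$ to its maximum $\Delta\phi_R$ on $(0,r_R)$, and decreases strictly to $0$ on $(r_R,\infty)$.}
\item[(ii)] \emph{For $M\geq M_c$, with or without horizons, the bending angle has no stationary point. It increases strictly from $0$ to $\infty$ on the inner branch $0<r_0<r_F$. It decreases strictly from $\infty$ to $0$ on the outer branch $r_0>r_2$.}
\end{itemize}

In the language of scattering theory, $\Delta\phi_R$ is the rainbow angle. The monotonicity of the outer branch can also be read directly from \eqref{avg}. The statements that need \eqref{key} are the uniqueness of the rainbow and the monotonicity of the inner branch.

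\subsection{Images and arrival times}

Take a source and an observer at infinity, separated by an angle $\chi\in(0,\pi)$ as seen from the centre. A scattered ray joins them precisely when $2\tau\equiv\pm\chi$ modulo $2\pi$, that is, when
\begin{equation}\label{orders}
\Delta\phi=(2j-1)\pi\pm\chi,\qquad j=1,2,\dots
\end{equation}
In AdS we count rays that cross the bulk once, without reflection at the boundary. The theorem gives the exact count.
\begin{itemize}
\item For $M<M_c$, each value in \eqref{orders} gives two rays if it is below $\Delta\phi_R$, one if it equals $\Delta\phi_R$, and none otherwise.
\item For $M_c\le M<M_h$, each value gives exactly one outer and one inner ray.
\item For $M\geq M_h$, each value gives exactly one ray in the asymptotic region of the source. Its inner partner passes through the horizon.
\end{itemize}

Now let $b<\infty$ and $M<M_h$. The travel time $T$ from boundary to boundary is finite, and
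\begin{equation}
S(D)\equiv T-2\tau D=2\int_{r_0}^\infty\sqrt{1-\frac{D^2g}{r^2}}\;\frac{dr}{g},\qquad
\frac{dS}{dD}=-2\tau .
\end{equation}
For $M>M_c$, the function $S$ drops at the critical impact parameter by a positive amount $S_w$, the contribution of the well $r_F<r<r_2$. For $M\le M_c$ we put $S_w=0$. Two rays with the same deflection $\delta$ and impact parameters $D_-<D_+$ then satisfy
\begin{equation}
T(D_-)-T(D_+)=S_w+\int_{D_-}^{D_+}\big(\Delta\phi-\delta\big)\,dD>0,
\end{equation}
because the theorem gives $\Delta\phi>\delta$ between them. In each pair, the ray that passes closer to the centre arrives later.

For $M<M_c$, the relation $dT=D\,d\Delta\phi$ shows that the curve $D\mapsto(\Delta\phi,T)$ is regular except at the rainbow value $D_R$. There, for some $c>0$,
\[
\Delta\phi-\Delta\phi_R\sim-c\,(D-D_R)^2,\qquad
T-T_R-D_R(\Delta\phi-\Delta\phi_R)\sim-\tfrac23c\,(D-D_R)^3 .
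\]
The curve of boundary endpoints therefore has exactly one cusp. Curves of this kind were computed numerically for AdS stars in \cite{HLR}.

\subsection{Approach to the critical mass}

By \eqref{avg}, $\tau$ is strictly increasing and convex in $M$ at fixed $u_0$. Hence $\Delta\phi_R$ is strictly increasing and continuous on $0<M<M_c$. It tends to zero with $M$, since $\bar q\le M/M_c$.

To find its behaviour near $M_c$, put $\epsilon=1-M/M_c$ and $s=\ln(u/u_*)$. Assume that $\kappa=-dp/ds$ is positive at $s=0$. For the Gaussian, $\kappa=2y_c-4>0$. Equation \eqref{tau} can be written as
\begin{equation}
\tau=\int_{-\infty}^{s_0}\frac{ds}{\sqrt Y},\qquad
Y=2\int_s^{s_0}e^{2(\tilde s-s)}\big[1-q(\tilde s)\big]\,d\tilde s .
\end{equation}
Set $s=x\sqrt{2\epsilon/\kappa}$ and $\xi=x_0-x$, with $x_0$ bounded. At fixed $x$ we have $(1-q)/\epsilon\to1+x^2$, and so
\begin{equation}
Y\sim2\epsilon\sqrt{2\epsilon/\kappa}\;\,\xi\,\big(1+x_0^2-x_0\xi+\xi^2/3\big).
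\end{equation}

The limit may be taken inside the integral. On $|s|\le1$ we have $1-q\geq c_1(\epsilon+s^2)$, which gives $Y\geq c_2\,\epsilon^{3/2}\xi(1+\xi^2/12)$. On $s<-1$ we have $Y\geq c_3e^{-2s}$, so this region contributes only $O(1)$ to $\tau$. The positive constants $c_i$ do not depend on $\epsilon$ when $\epsilon$ is small. Dominated convergence now gives, locally uniformly in $x_0$,
\begin{equation}
\begin{aligned}
(2\kappa\epsilon)^{1/4}\,\tau\to I(x_0)&=\int_0^\infty\frac{d\xi}{\sqrt{\xi\,(1+x_0^2-x_0\xi+\xi^2/3)}}\\
&=\frac{2\cdot3^{1/4}}{(1+x_0^2)^{1/4}}\;K\!\left(\frac12+\frac{\sqrt3\,x_0}{4\sqrt{1+x_0^2}}\right).
\end{aligned}
\end{equation}
Here $K(\mu)=\int_0^{\pi/2}(1-\mu\sin^2\vartheta)^{-1/2}d\vartheta$, and the second line follows from $\xi=\sqrt{3(1+x_0^2)}\tan^2(\vartheta/2)$.

The function $I$ vanishes as $|x_0|\to\infty$, so it attains a maximum $I_*$, which is a pure number. Choose a bounded interval that contains a maximizer of $I$ and has $I<I_*$ at both ends. For small $\epsilon$, $\tau$ has a local maximum inside this interval. By the theorem, it is the global maximum. Therefore
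\begin{equation}\label{law}
\Delta\phi_R\sim\frac{2I_*}{\big[2\kappa\,(1-M/M_c)\big]^{1/4}}\qquad(M\uparrow M_c).
\end{equation}

For each integer $n\geq1$ there is thus a unique mass $M_n$ with $\Delta\phi_R=n\pi$. At this mass a pair of Einstein rings appears, in the backward direction for odd $n$ and in the forward direction for even $n$. These rings persist at all larger masses below $M_h$. The thresholds accumulate according to
\begin{equation}
1-\frac{M_n}{M_c}\sim\frac{8I_*^4}{\kappa\,\pi^4n^4}\qquad(n\to\infty).
\end{equation}

\subsection{Range of validity}

\emph{Higher dimensions.} In $d\geq4$ dimensions, $g=1+r^2/b^2-\mu(r)/r^{d-3}$ with $\mu_r\propto r^{d-2}\rho$. The orbit equation keeps the form \eqref{binet}, with
\begin{equation}
q=\frac{k}{r^{d-3}},\qquad k=\frac{(d-1)\mu-r\mu_r}{2}\propto-\int_0^rx^{d-1}\rho_r\,dx,\qquad p=d-3-\frac{rk_r}{k}.
\end{equation}
Suppose that the mass is finite and that the decay condition is replaced by $r^{d+1}\rho_{rr}\to0$. The argument of section 4.1 then gives (Q1)--(Q3) from the same condition \eqref{adm}. The theorem holds unchanged.

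\emph{The concavity condition cannot be dropped.} We show that a decreasing density for which $q$ has a single peak can have two rainbows. Start from an admissible density with $M<M_c$, and choose $u_*<a<\tilde a<1/r_R$. Let $\Theta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\zeta>0$ put
\begin{equation}
q_\zeta=q\,\exp\big[-\zeta\,\Theta\big((u-a)/\zeta^3\big)\big].
\end{equation}
Its slope satisfies $p_\zeta\le p<1$, with $p_\zeta=p$ for $u\le a$. So $q_\zeta$ has the same single peak as $q$, and $k_\zeta=rq_\zeta$ increases with $r$. Through \eqref{k}, it defines a bounded, strictly decreasing density with the same mass and the same $M_c$.

Differentiating \eqref{avg} gives
\begin{equation}
u_0\frac{d\tau}{du_0}=\frac12\int_0^{\pi/2}(1-\bar q)^{-3/2}\;\overline{qp}\;d\psi ,
\end{equation}
where the bar denotes the same average. Apply this to $q_\zeta$ at $u_0=a+\zeta^3$. The term $q_\zeta p$ contributes $O(1)$. The term $q_\zeta(p_\zeta-p)$ is nonpositive, and its average is at most $-c_4\zeta/\cos^2\psi$ whenever $u_0\sin\psi\le a$, with $c_4>0$. The integral of $1/\cos^2\psi$ over that range is of order $\zeta^{-3/2}$. Hence $d\tau_\zeta/du_0\to-\infty$ at this point as $\zeta\to0$.

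On the other hand, $\tau_\zeta=\tau$ is increasing for $u_0\le a$, so there is a maximum in $(a,a+\zeta^3)$. Since $\tau_\zeta\to\tau$ uniformly, we also have $\tau_\zeta(\tilde a)>\tau_\zeta(a+\zeta^3)$ for small $\zeta$. By \eqref{lim0}, a second maximum lies beyond $a+\zeta^3$. The number of light rings therefore does not determine the number of rainbows.

\section{Conclusion}

We have determined the shape of the bending angle of the Gaussian Schwarzschild AdS metric for all values of its parameters. The result holds equally for every admissible density and in every dimension $d\geq4$. Its basis is the identity \eqref{key}, which writes minus the second derivative at any stationary point as a sum of positive terms.

Below the critical mass there is exactly one rainbow. It grows with the mass and diverges according to \eqref{law}. From the critical mass on, the outer and inner branches are both strictly monotonic, whether or not horizons are present. For sources and observers at infinity, this fixes the number of rays of each order. In the horizonless AdS spacetimes it also fixes the order of arrival within each pair and shows that, below the critical mass, the boundary curve has a single cusp.

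The theorem concerns null geodesics of the spacetime metric with both ends at infinity. It does not cover sources at finite radius, hollow cores in which $q$ changes sign, or the effective optical metrics of nonlinear electrodynamics.

\end{document}
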